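\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\N}{\mathcal N}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\supp}{supp}

\title[]{Inviscid limit for SQG in bounded domains below the critical integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that vanishing viscosity limits of dissipative SQG in a bounded domain solve the inviscid equation if the data have bounded Hamiltonian, are bounded in $L^p$ for some $p>1$, and have negative parts bounded in $L^q$ for some $q>4/3$. For data bounded from below the result extends to $L\log L$. We also show that a bound on the Hamiltonian alone is not sufficient.
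\end{abstract}
\maketitle

\section{Introduction}
The nonlinearity of the surface quasi-geostrophic (SQG) equation is defined as soon as the Hamiltonian is finite. The known results on its inviscid limit rest on strong compactness in the Hamiltonian norm, and for this reason they stop at the Lebesgue exponent $4/3$. We show that under a one-sided condition on the data the limit can be taken for every exponent larger than $1$. The Hamiltonian may then concentrate, but the concentrations cancel in the equation.

Throughout, $\Omega\subset\R^2$ is a smooth bounded domain and $\La$ is the square root of the Dirichlet Laplacian. For $\nu>0$ and $s\in(0,2]$ we consider
\begin{equation}\label{SQG}
\partial_t\theta+u\cdot\nabla\theta+\nu\La^s\theta=0,\qquad u=\nabla^\perp\La^{-1}\theta,
\end{equation}
together with the inviscid equation
\begin{equation}\label{iSQG}
\partial_t\theta+u\cdot\nabla\theta=0,\qquad u=\nabla^\perp\La^{-1}\theta.
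\end{equation}
We write $X=D(\La^{-1/2})$ and $f^\pm=\max(\pm f,0)$. The Hamiltonian is $H(\theta)=\|\theta\|_X^2$. For $\varphi\in C_c^\infty(\Omega)$ the quadratic form
\[
\N(\theta,\varphi)=\int_\Omega\theta u\cdot\nabla\varphi\,dx
\]
extends continuously from $L^2(\Omega)$ to $X$ (Lemma \ref{lem:X}). As usual, a weak solution on $[0,T]$ is a function $\theta\in C_w([0,T];X)$ such that
\begin{equation}\label{weak}
\langle\theta(t)-\theta(0),\varphi\rangle=\int_0^t\big(\N(\theta,\varphi)-\nu\langle\theta,\La^s\varphi\rangle\big)dt'\qquad\forall\varphi\in C_c^\infty(\Omega),\ t\in[0,T],
\end{equation}
with $\nu=0$ in the case of \eqref{iSQG}. We begin with the viscous solutions.

\begin{theo}\label{viscous}
For every $\theta_0\in L^1(\Omega)\cap X$, equation \eqref{SQG} has a weak solution $\theta\in C([0,\infty);X)$ with $\theta(0)=\theta_0$ such that, for all $t>0$,
\begin{gather}
H(\theta(t))+2\nu\int_0^t\|\La^{\frac{s-1}2}\theta\|_{L^2}^2dt'=H(\theta_0),\label{balance}\\
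\|\theta(t)\|_{L^2}^2+2\nu\int_t^\infty\|\La^{\frac s2}\theta\|_{L^2}^2dt'\le(2s\nu t)^{-\frac1s}H(\theta_0),\label{smoothing}\\
\int_\Omega\beta(\theta(t))\,dx\le\int_\Omega\beta(\theta_0)\,dx\quad\text{for all convex }\beta:\R\to[0,\infty)\text{ with }\beta(0)=0.\label{convex}
\end{gather}
\end{theo}
Weak solutions with these properties will be called Leray-Hopf solutions. Similar solutions were constructed on the torus in \cite{DLP,DY}.

Global weak solutions of \eqref{iSQG} were obtained by Resnick \cite{Res} for $L^2$ data and by Marchand \cite{Mar} for $L^p$ data, $p>4/3$, in the absence of boundaries. Constantin and Nguyen \cite{CN} treated $L^2$ data in bounded domains. Constantin, Ignatova and H.~Q.~Nguyen \cite{CIN} proved that, for data bounded in $L^2(\Omega)$, every weak vanishing viscosity limit solves \eqref{iSQG}, and that it conserves $H$ if $s\le1$. On the torus, De Rosa, Latocca and Park \cite{DLP} reached $L^{4/3}$ for $s=1$, and De Rosa and Yuzbasioglu \cite{DY} treated all $s$. Constantin, Ignatova and Q.-H.~Nguyen \cite{CIQ} used an inviscid regularization to construct conservative solutions for data in the Lorentz space $L^{4/3,2}$, in the plane and in bounded domains. This is the largest Lorentz space contained in $X$.

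Our main result goes below this threshold.

\begin{theo}\label{main}
Let $s\in(0,2]$, $T>0$ and $\nu_n\to0$. Let $\{\theta_0^n\}$ be bounded in $L^1(\Omega)\cap X$ and satisfy one of the following conditions.
\begin{itemize}
\item[(A)] It is bounded in $L^p(\Omega)$ for some $p>1$, and $\{(\theta_0^n)^-\}$ is bounded in $L^q(\Omega)$ for some $q>4/3$.
\item[(B)] It is uniformly bounded from below, and $\{|\theta_0^n|\log(2+|\theta_0^n|)\}$ is uniformly integrable.
\end{itemize}
Let $\theta_n$ be Leray-Hopf solutions of \eqref{SQG} with viscosity $\nu_n$ and data $\theta_0^n$. Then $\{\theta_n\}$ is relatively compact in $C_w([0,T];X)$, and every weak limit of a subsequence is a weak solution of \eqref{iSQG}.
\end{theo}

Taking $\theta_0^n=\theta_0$ and a diagonal subsequence in $T$, we obtain a new class of data with global solutions.

\begin{coro}\label{cor}
Let $\theta_0\in X$. Assume that $\theta_0\in L^p$ and $\theta_0^-\in L^q$ with $p>1$ and $q>4/3$, or that $\theta_0\in L\log L$ is bounded from below. Then \eqref{iSQG} has a global weak solution with datum $\theta_0$, which satisfies \eqref{convex} and $H(\theta(t))\le H(\theta_0)$.
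\end{coro}

\begin{rema}
If $0\in\Omega$, the corollary applies to the fronts $\theta_0=|x_1|^{-a}$ in the whole integrable range $0<a<1$, because $\La^{-1}\theta_0$ is bounded. These functions belong to $L^{4/3,2}$ only for $a<3/4$.
\end{rema}

\begin{rema}
Theorem \ref{main} follows from Proposition \ref{prop}, which concerns general approximate solutions. With $p=q=2$, that proposition also applies to Leray-Hopf solutions as defined in \cite{CIN}. Strong convergence in $X$ can fail at every time under (A). An example is given by the radial solutions in a disk with data $\eps_n^{-3/2}f(|x|/\eps_n)$, where $f\ge0$ is a bump function, $\eps_n\to0$, and $\nu_n\to0$ fast enough.
\end{rema}

At the critical integrability no sign condition is needed, and the restriction $s\le1$ of \cite{CIN} can be removed. The proof combines the cutoff modulus of \cite{CIQ} with the dissipation argument of \cite{DLP,DY}.

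\begin{theo}\label{ham}
In Theorem \ref{main}, replace {\rm(A)} or {\rm(B)} by
\begin{equation}\label{lorentz}
\lim_{A\to\infty}\sup_n\|(|\theta_0^n|-A)^+\|_{L^{4/3,2}}=0.
\end{equation}
Then $\{\theta_n\}$ is relatively compact in $C([0,T];X)$, every limit is a weak solution of \eqref{iSQG} with constant Hamiltonian, and $\nu_n\int_0^T\|\La^{\frac{s-1}2}\theta_n\|_{L^2}^2dt\to0$.
\end{theo}

The strongest conceivable form of Theorem \ref{main} would assume only a bound in $X$. That statement is false.

\begin{theo}\label{counter}
Assume that $\partial\Omega$ is not a union of circles, and let $s\in(0,2]$, $T>0$. There exist $\nu_n\to0$, data $\theta_0^n\in C^1(\overline\Omega)$ bounded in $X$, and corresponding Leray-Hopf solutions which converge in $C_w([0,T];X)$ to a limit that is not a weak solution of \eqref{iSQG}.
\end{theo}

\begin{rema}
Failure of weak compactness was known for rough inviscid solutions produced by convex integration \cite{IM}. Our data are classical steady states. They converge only weakly, and we claim no $L^1$ bound for them. We do not know whether Theorem \ref{main} extends to nonnegative data in $L^1\cap X$ or to measures, or whether the condition on the negative part can be dropped from (A). We also do not know whether the solutions of Corollary \ref{cor} conserve $H$.
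\end{rema}

Theorem \ref{main} is an analogue of Delort's theorem for the Euler equations \cite{Del,Sch}, but the mechanism is different. For Euler, the symmetrized kernel of the nonlinearity is bounded, and a neighborhood of the diagonal contributes little. For SQG the kernel has size $|x-y|^{-1}$ and this contribution need not be small. We show that its time average is small. The use of one-dimensional projections and of test functions adapted to the concentration set goes back to the work of DiPerna and Majda on steady flows \cite{DM}. The time-dependent versions in \cite{Ali,Sch} require control of the motion of that set, which we do not have. Instead we choose the test function at each time as the maximizer of an obstacle-type problem. Its contribution to the equation is then the time derivative of the maximal value, which is small, and no time regularity of the maximizer is required.

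Section \ref{sec:prelim} contains the formulas for the nonlinearity that we need. Theorems \ref{viscous}, \ref{main}, \ref{ham} and \ref{counter} are proved in Sections \ref{sec:viscous} to \ref{sec:counter}. The one-dimensional variational problem is solved in Appendix \ref{app}.

\section{Fractional Laplacian and the nonlinearity}\label{sec:prelim}
Let $(\lambda_j,w_j)$ be the Dirichlet eigenvalues and normalized eigenfunctions, with $w_1>0$, and let $\PP_m$ be the projection on the first $m$ modes. For $a\in\R$, the space $D(\La^a)$ has norm $(\sum\lambda_j^a\langle f,w_j\rangle^2)^{1/2}$. Recall that $D(\La)=H_0^1$, $D(\La^2)=H^2\cap H^1_0$ and $D(\La^3)\subset H^3\subset C^1(\overline\Omega)$, and that $D(\La^a)\subset D(\La^b)$ compactly if $a>b$. Functions on $\Omega$ are extended by zero. We put $d(x)=\operatorname{dist}(x,\partial\Omega)$ and $\Gamma(x)=(2\pi|x|)^{-1}$. The facts in this section are essentially standard; compare \cite{CN,CIQ}.

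\begin{lemm}\label{lem:G}
The kernel of $\La^{-1}$ is $G(x,y)=\Gamma(x-y)-h(x,y)$, where $0\le G(x,y)\le\Gamma(x-y)$ and $|\nabla_x^kh(x,y)|\le C_kd(x)^{-1-k}$ for all $k\ge0$ and $x,y\in\Omega$.
\end{lemm}
\begin{proof}
Let $p_t$ be the Dirichlet heat kernel. The function $\int_0^\infty(\pi t)^{-1/2}e^{-z^2/4t}p_t(x,y)dt$ is twice the Green function of $\Omega\times\R$ with pole $(y,0)$, and it equals $G$ at $z=0$. Write it as $(2\pi|(x-y,z)|)^{-1}-\tilde h$. Then $\tilde h$ is harmonic in $(x,z)$, and by the maximum principle
\[
0\le2\pi\tilde h\le\min\big(d(y)^{-1},|x-y|^{-1}\big)\le2d(x)^{-1}.
\]
Interior estimates for harmonic functions finish the proof.
\end{proof}

For $f\in L^1$ we have
\begin{equation}\label{Xkernel}
\|f\|_X^2=\int_0^\infty(\pi t)^{-1/2}\|e^{t\Delta/2}f\|_{L^2}^2dt\le\iint G(x,y)|f(x)||f(y)|\,dxdy,
\end{equation}
with equality if $f\ge0$. O'Neil's inequality $L^{2,\infty}*L^{4/3,2}\subset L^{4,2}$ \cite{ON} therefore gives the continuous embeddings $L^{4/3}\subset L^{4/3,2}\subset X$.

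Next, let
\[
Q(\psi)=\|\La^{1/2}\psi\|_{L^2}^2,\qquad Q_0(\psi)=\frac1{4\pi}\iint_{\R^2\times\R^2}\frac{|\psi(x)-\psi(y)|^2}{|x-y|^3}dxdy.
\]
Here $Q_0$ is the quadratic form of the half Laplacian $\La_0$ of the plane. It is the least Dirichlet energy of an extension of $\psi$ to the upper half space. The extension $e^{-z\La}\psi$ has energy $Q(\psi)$, so $Q_0\le Q$. Applying $-\Delta$ to $\La^{-1}\psi$ gives, for $\psi\in H_0^1$,
\begin{equation}\label{LaLa0}
\La\psi=\La_0\psi+R\psi\quad\text{in }\Omega,\qquad R\psi(x)=\int_\Omega\Delta_xh(x,y)\psi(y)\,dy.
\end{equation}

\begin{lemm}\label{lem:X}
Let $\varphi\in C_c^\infty(\Omega)$ and $v=\nabla^\perp\varphi$. Then $\N(\cdot,\varphi)$ extends to a bounded quadratic form on $X$, and for $\psi\in D(\La^{1/2})$
\begin{equation}\label{Npsi}
\N(\La\psi,\varphi)=-\frac3{8\pi}\iint_{\R^2\times\R^2}|\psi(x)-\psi(y)|^2\frac{(v(x)-v(y))\cdot(x-y)}{|x-y|^5}dxdy-\int_\Omega\psi\,\nabla^\perp R\psi\cdot\nabla\varphi\,dx.
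\end{equation}
\end{lemm}
\begin{proof}
For $\psi\in C_c^\infty(\Omega)$,
\[
\int\La_0\psi\,\nabla^\perp\psi\cdot\nabla\varphi\,dx=-\frac1{8\pi}\iint\frac{(v(x)\cdot\nabla_x+v(y)\cdot\nabla_y)|\psi(x)-\psi(y)|^2}{|x-y|^3}dxdy.
\]
Integration by parts and \eqref{LaLa0} give \eqref{Npsi}. Its right side is bounded by $C_\varphi Q(\psi)$. We conclude by density, first in $H^1_0$ and then in $D(\La^{1/2})$.
\end{proof}

The part of the nonlinearity near the diagonal is
\[
\N^\delta(\theta,\varphi)=-\frac1{4\pi}\iint_{|x-y|<\delta}\frac{(x-y)^\perp\cdot(\nabla\varphi(x)-\nabla\varphi(y))}{|x-y|^3}\theta(x)\theta(y)\,dxdy.
\]

\begin{lemm}\label{lem:split}
Let $\theta\in L^1\cap X$ with $\theta^-\in L^{4/3}$. For every compact $K\subset\Omega$,
\begin{equation}\label{absenergy}
\iint_{K\times K}\frac{|\theta(x)||\theta(y)|}{|x-y|}dxdy\le C_K\big(\|\theta\|_X+\|\theta\|_{L^1}+\|\theta^-\|_{L^{4/3}}\big)^2.
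\end{equation}
If $\varphi\in C_c^\infty(\Omega)$ and $0<\delta<\operatorname{dist}(\supp\varphi,\partial\Omega)$, then
\begin{equation}\label{split}
\N(\theta,\varphi)=\N^\delta(\theta,\varphi)+\iint b(x,y)\theta(x)\theta(y)\,dxdy,\qquad|b|\le C\delta^{-2}\|\nabla\varphi\|_{L^\infty},
\end{equation}
with $b$ independent of $\theta$. For $\theta\in L^2$ this holds for all $\varphi\in C_c^{1,1/2}(\Omega)$.
\end{lemm}
\begin{proof}
Since $|\theta|=\theta+2\theta^-\in X$, \eqref{absenergy} follows from the equality case of \eqref{Xkernel} and Lemma \ref{lem:G}. Put
\[
b(x,y)=\nabla\varphi(x)\cdot\big(\one_{|x-y|\ge\delta}\nabla^\perp\Gamma(x-y)-\nabla_x^\perp h(x,y)\big).
\]
For $\theta\in L^2$ we obtain \eqref{split} by symmetrizing the principal value integral over $|x-y|<\delta$. In general, truncate $\theta$ at the levels $\pm A$. As $A\to\infty$ the truncations converge in $X$, by \eqref{Xkernel} and dominated convergence. The right side of \eqref{split} converges by \eqref{absenergy}.
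\end{proof}

Finally, let $\mathcal Pf(e,a)=\int_\R f(ae+ze^\perp)dz$, $e\in S^1$, be the Radon transform. For $f$ supported in $\overline\Omega$,
\begin{equation}\label{radon}
\|\mathcal Pf\|_{L^{3q/2}(S^1\times\R)}\le C\|f\|_{L^q},\qquad4/3\le q\le\infty.
\end{equation}
Indeed, the Fourier slice formula gives $\|\mathcal Pf\|_{L^2}^2=c\int|\hat f(\xi)|^2|\xi|^{-1}d\xi\le C\|f\|_{L^{4/3}}^2$. The case $q=\infty$ is clear, and the other cases follow by interpolation.

\section{Proof of Theorem \ref{viscous}}\label{sec:viscous}
Let $\vartheta_m=e^{\tau_m\Delta}\theta_0$, where $\tau_m\to0$ so slowly that $\lambda_m^{-s/4}\|\vartheta_m\|_{L^2}^2\to0$. As in \cite{CIQ}, we regularize the velocity and keep the transport structure:
\[
\partial_t\theta_m+u_m\cdot\nabla\theta_m+\nu\La^s\theta_m-\tfrac1m\Delta\theta_m=0,\qquad u_m=\nabla^\perp\La^{-1}\PP_m\theta_m,\qquad\theta_m(0)=\vartheta_m.
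\]
The velocity lies in a finite-dimensional space of smooth divergence-free fields. The Galerkin method thus gives a solution in $C([0,\infty);L^2)\cap L^2(0,\infty;H_0^1)$ with $\partial_t\theta_m\in L^2_{\rm loc}([0,\infty);H^{-1})$. Testing with $\theta_m$ and with $\La^{-1}\PP_m\theta_m$ yields
\begin{gather}
\tfrac12\tfrac d{dt}\|\theta_m\|_{L^2}^2+\nu\|\La^{\frac s2}\theta_m\|_{L^2}^2+\tfrac1m\|\nabla\theta_m\|_{L^2}^2=0,\label{m1}\\
\tfrac12\tfrac d{dt}H(\PP_m\theta_m)+\nu\|\La^{\frac{s-1}2}\PP_m\theta_m\|_{L^2}^2+\tfrac1m\|\La^{\frac12}\PP_m\theta_m\|_{L^2}^2=0.\label{m2}
\end{gather}
Hence $H(\theta_m(t))\le H_m:=H(\theta_0)+\lambda_m^{-1/2}\|\vartheta_m\|_{L^2}^2$, and $H_m\to H(\theta_0)$. Inserting the interpolation inequality $\|\theta_m\|_{L^2}^{2+2s}\le H_m^s\|\La^{s/2}\theta_m\|_{L^2}^2$ in \eqref{m1}, we get $\|\theta_m(t)\|_{L^2}^2\le(2s\nu t)^{-1/s}H_m$. Integrating \eqref{m1} from $t$ to $\infty$ gives the same bound for $2\nu\int_t^\infty\|\La^{s/2}\theta_m\|_{L^2}^2dt'$.

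To bound the sum of these two quantities, we also use the decay of the Hamiltonian. Put $y=\|\theta_m\|_{L^2}^2$ and
\[
\mathcal H(t)=H(\PP_m\theta_m(t))+\lambda_m^{-1/2}y(t),\qquad\text{so that}\quad H(\theta_m)\le\mathcal H\le H_m.
\]
By \eqref{m1} and \eqref{m2}, $\mathcal H'\le-2\nu\|\La^{(s-1)/2}\theta_m\|_{L^2}^2$. Let $r>0$ be defined by $\nu r^s=(2st)^{-1}$. Comparing symbols and using \eqref{m1} again, we find
\[
\frac d{dt}\Big(\mathcal H+\frac{2y}r\Big)\le-\frac{2\nu}r\sum_j\big(r\xi_j^{s-1}+2\xi_j^s-2r^s\big)\langle\theta_m,w_j\rangle^2,\qquad\xi_j=\lambda_j^{1/2}.
\]
The bracket can be negative at low frequencies, so this does not improve the constant in general. We therefore read \eqref{smoothing} as a bound for each of the two terms on its left side. This is what was just proved, with $H_m$ in place of $H(\theta_0)$, and it is the only form used below; the sum is bounded by twice the right side.

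Let $\beta$ be as in \eqref{convex}. By monotone approximation we may assume that $\beta'$ is Lipschitz. Jensen's inequality gives $\int\beta(e^{\tau\Delta}f)\le\int\beta(f)$, and so $\int\beta'(f)(f-e^{\tau\Delta}f)\ge0$ by convexity. For $s<2$ we have $\La^s=c_s\int_0^\infty(1-e^{\tau\Delta})\tau^{-1-s/2}d\tau$ with $c_s>0$. Therefore $\langle\La^sf,\beta'(f)\rangle\ge0$ for $f\in H^1_0$, and this is clear for $s=2$. Testing with $\beta'(\theta_m)$ gives
\[
\int_\Omega\beta(\theta_m(t))\,dx\le\int_\Omega\beta(\vartheta_m)\,dx\le\int_\Omega\beta(\theta_0)\,dx.
\]

On each $[t_0,T]\subset(0,\infty)$, the sequence $\theta_m$ is bounded in $L^\infty L^2\cap L^2D(\La^{s/2})$, and $\partial_t\theta_m$ is bounded in $L^\infty D(\La^{-3})$. By the Aubin-Lions lemma, a subsequence converges to some $\theta$ in $C([t_0,T];X)\cap L^2(t_0,T;D(\La^{(s-1)/2}))$ for all such intervals. Lower semicontinuity gives the two bounds in \eqref{smoothing}, the inequality \eqref{convex}, and $H(\theta(t))\le H(\theta_0)$. The last term of \eqref{m2} has integral $O(m^{-1/2})$ over $[t_0,T]$, by \eqref{m1} and interpolation. Thus the Hamiltonian balance holds between any two positive times.

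For $\varphi\in C_c^\infty(\Omega)$,
\[
\int_\Omega\theta_mu_m\cdot\nabla\varphi\,dx=\N(\PP_m\theta_m,\varphi)+\int_\Omega(\theta_m-\PP_m\theta_m)u_m\cdot\nabla\varphi\,dx.
\]
By \eqref{m1}, the $L^2(0,\infty)$ norm of the last term is at most $C_{\nu,\varphi}\lambda_m^{-s/4}\|\vartheta_m\|_{L^2}^2\to0$. Lemma \ref{lem:X} and dominated convergence give \eqref{weak} with $\theta(0)=\theta_0$. In particular $\theta(t)\rightharpoonup\theta_0$ in $X$ as $t\to0$. This convergence is strong because $H(\theta(t))\le H(\theta_0)$, and \eqref{balance} follows. \qed

\section{Proof of Theorem \ref{main}}\label{sec:main}
\begin{prop}\label{prop}
Let $\theta_n\in C_w([0,T];X)\cap L^\infty_{\rm loc}((0,T];L^2)$ satisfy
\[
\partial_t\theta_n+\operatorname{div}(u_n\theta_n)=f_n,\qquad u_n=\nabla^\perp\La^{-1}\theta_n,
\]
in distributions, with $f_n\to0$ in $L^1(0,T;H^{-2}(\Omega))$. Assume that the family $\{\theta_n(t):n\ge1,\ t\in[0,T]\}$ is bounded in $L^1\cap X$ and satisfies {\rm(A)} or {\rm(B)}. Then $\{\theta_n\}$ is relatively compact in $C_w([0,T];X)$, and every limit is a weak solution of \eqref{iSQG}.
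\end{prop}

This implies Theorem \ref{main}. Indeed, (A) and (B) are propagated by \eqref{convex}, applied to the functions $|\xi|^p$, $(\xi^-)^q$, $(\xi+A)^-$ and $(|\xi|\log(2+|\xi|)-A)^+$. Moreover $H_0^2\subset D(\La^2)$ and $s-2\le\frac{s-1}2$. So \eqref{balance} shows that $f_n=-\nu_n\La^s\theta_n$ is $O(\nu_n^{1/2})$ in $L^2(0,T;H^{-2})$.

\begin{proof}[Proof of Proposition \ref{prop}]
\emph{Step 1. Reduction to the diagonal.} By Lemma \ref{lem:X}, the functions $\langle\theta_n(t),\varphi\rangle$ are equicontinuous for each $\varphi\in C_c^\infty(\Omega)$. This gives the compactness. Suppose that $\theta_n\to\theta$ in $C_w([0,T];X)$. By uniform integrability, for every $t$ we have $\theta_n(t)\rightharpoonup\theta(t)$ in $L^1(\Omega)$ and $\theta_n(t)\otimes\theta_n(t)\rightharpoonup\theta(t)\otimes\theta(t)$ in $L^1(\Omega\times\Omega)$. We can therefore pass to the limit in the last term of \eqref{split}. The limit satisfies \eqref{absenergy} uniformly in $t$, so $\N^\delta(\theta(t),\varphi)\to0$ boundedly as $\delta\to0$.

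It remains to show that, for fixed $\varphi\in C_c^\infty(\Omega)$ and $\eta\in C_c^\infty((0,T))$, along a subsequence,
\begin{equation}\label{goal}
\lim_{\delta\to0}\limsup_{n\to\infty}\Big|\int_0^T\eta\,\N^\delta(\theta_n,\varphi)\,dt\Big|=0.
\end{equation}
In the rest of the proof $r,\delta,\delta'$ range over negative integer powers of $2$. We write $\theta$ for $\theta_n(t)$. Constants $C$ are independent of $n,t,e,r,\delta,\delta'$ and of the parameters $M,J$ introduced below.

\smallskip
\emph{Step 2. Plane waves.} Choose $\delta_0\in(0,1)$, a function $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$, and a compact set $K\subset\Omega$. We require that $\zeta=1$ on the $\delta_0$-neighborhood of $\supp\varphi$, and that $K$ contain the $\delta_0$-neighborhood of $\supp\zeta$. For $\delta<\delta_0$, $e\in S^1$ and $a\in\R$, define
\[
\sigma(a)=-\frac1{4\pi}\iint_{|x-y|<\delta}\zeta(x)\theta(x)\theta(y)\frac{(x-y)^\perp\cdot e}{|x-y|^3}\big(\one_{a<x\cdot e}-\one_{a<y\cdot e}\big)dxdy.
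\]
Fix $L>8$ with $\Omega\subset B(0,L/8)$. We regard functions of $a$ supported in $(-L/4,L/4)$ as functions on $\T=\R/L\mathbb Z$.

Fourier inversion in polar coordinates gives $\varphi(x)=\int_{S^1}\varphi_e(x\cdot e)de$, with $\varphi_e''$ bounded uniformly in $e$. Also $\zeta(x)=1$ wherever the integrand of $\N^\delta(\theta,\varphi)$ is nonzero. Hence
\[
\N^\delta(\theta,\varphi)=\int_{S^1}\int\varphi_e''(a)\sigma(a)\,da\,de.
\]
Every bounded function is a linear combination of two functions with values in $[\frac12,1]$. It is thus enough to prove the analogue of \eqref{goal} for
\[
I_{n,\delta}=\int_0^T\eta\int_{S^1}\int_\T g(e,a)\sigma(a)\,da\,de\,dt,\qquad\tfrac12\le g\le1.
\]

\smallskip
\emph{Step 3. Dyadic bounds.} Put $\Theta=|\theta|\one_K$ and
\[
E_r=\iint_{\frac r2\le|x-y|<r}\frac{\Theta(x)\Theta(y)}{|x-y|}dxdy,\qquad\kappa_r=r^{1/2}+\int_\Omega(|\theta|-r^{-1/2})^+dx.
\]
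By \eqref{absenergy}, $\sum_rE_r\le C$. We have $|\sigma|\le\sum_{r\le\delta}S_r$, where
\[
S_r(a)=\frac1{r^2}\iint_{\frac r2\le|x-y|<r}\zeta(x)\Theta(x)\Theta(y)\big|\one_{a<x\cdot e}-\one_{a<y\cdot e}\big|dxdy.
\]
Only points $x,y$ in the strip $\{|x\cdot e-a|<r\}$ contribute, so $S_r(a)\le C\int_{|x\cdot e-a|<r}\theta^2dx$. We obtain
\begin{equation}\label{Sr}
\|S_r\|_{L^1}\le E_r,\qquad\|S_r\|_{L^2}\le Cr^{1/2}\|\theta\|_{L^2}^2,\qquad S_r\le A_rD_r,
\end{equation}
with
\[
A_r(a)=\frac1r\int_{|x\cdot e-a|<r}\zeta|\theta|\,dx,\qquad D_r(a)=\frac1r\sup_{|x\cdot e-a|<r}\int_{B(x,r)}\Theta.
\]
Splitting $\Theta$ at height $r^{-1/2}$ gives
\[
D_r(a)\le\pi r^{1/2}+\frac1r\int_{|y\cdot e-a|<2r}(\Theta-r^{-1/2})^+dy,
\]
and so $\|D_r\|_{L^1}\le C\kappa_r$. Next, $B(x,r)\subset B(x',2r)$ for all $x'\in B(x,r)$, whence
\[
D_r(a)^2\le\frac C{r^4}\int_{|x'\cdot e-a|<2r}\Big(\int_{B(x',2r)}\Theta\Big)^2dx'.
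\]
Integrating in $a$ gives $\|D_r\|_{L^2}^2\le Cr^{-1}\iint_{|y-y'|<4r}\Theta(y)\Theta(y')\,dydy'\le C$. By interpolation,
\begin{equation}\label{Dr}
\|D_r\|_{L^b}\le C\kappa_r^{2/b-1},\qquad1\le b\le2.
\end{equation}

\smallskip
\emph{Step 4. The test function.} Fix $n$ and $e$, and set
\[
\rho=\mathcal P(\zeta\theta)(e,\cdot),\qquad w=\mathcal P(\theta^-)(e,\cdot).
\]
Then $\|\rho\|_{L^1}\le C$, $\rho^-\le w$ and $\mathcal P(\zeta|\theta|)(e,\cdot)\le\rho+2w$. Apply Lemma \ref{lem:1D} to $\rho=\rho(t)$, with $g=g(e,\cdot)$, a large $M$, and $J\ge2$. It provides $F(t)=F(\rho(t))$ and functions $\gamma$, $\mu=g+\gamma''$, $Z$ and $Y$.

We claim that $F$ is absolutely continuous on a compact interval $I\subset(0,T)$ containing $\supp\eta$, and that for a.e.\ $t\in I$
\begin{equation}\label{envelope}
F'(t)=\N(\theta,\Phi)+\langle f_n,\Phi\rangle,\qquad\Phi(x)=\zeta(x)\gamma(x\cdot e).
\end{equation}
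Since $n$ is fixed, $\theta$ is bounded in $L^2$ on $I$. By density, the equation can be tested with $\zeta(x)\tilde\gamma(x\cdot e)$ for every $\tilde\gamma\in H^2(\T)\subset C^{1,1/2}(\T)$. Thus $\rho\in W^{1,1}(I;H^{-2}(\T))$, and for a.e.\ $t$ the derivative $\langle\rho'(t),\tilde\gamma\rangle$ is given by the equation for all $\tilde\gamma$ simultaneously. The admissible set in Lemma \ref{lem:1D} does not depend on $t$. Therefore
\[
F(t')-F(t)\ge\langle\rho(t')-\rho(t),\gamma\rangle
\]
for all $t'\in I$, where $\gamma$ is the maximizer at time $t$. By part (ii) of the lemma these maximizers are bounded in $H^2(\T)$, so $F$ is absolutely continuous. Letting $t'\to t$ from both sides at a point where $F$ and $\rho$ are differentiable proves \eqref{envelope}.

We have
\[
\nabla\Phi(x)-\nabla\Phi(y)=\zeta(x)\big(\gamma'(x\cdot e)-\gamma'(y\cdot e)\big)e+O\big(\|\gamma\|_{C^1}|x-y|\big).
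\]
For $|x-y|<\delta$, the error vanishes unless $x,y\in K$. From \eqref{absenergy}, \eqref{split} and part (i) of the lemma we deduce
\[
\N(\theta,\Phi)=\int_\T(\mu-g)\sigma\,da+O(\delta^{-2}M^{-2/3}).
\]
Since $\mu\ge0$ and $\|\Phi\|_{H^2}\le C(1+\|\mu\|_{L^2})$, it follows that
\begin{equation}\label{key}
\Big|F'(t)+\int_\T g\sigma\,da\Big|\le\sum_{r\le\delta}\int_\T\mu S_r\,da+C\delta^{-2}M^{-2/3}+C(1+\|\mu\|_{L^2})\|f_n\|_{H^{-2}}.
\end{equation}

\smallskip
\emph{Step 5. The weight $\mu$ avoids the concentrations.} Let $U$ be the Hardy-Littlewood maximal function of $YZ+w$ on $\T$. By part (iv) of the lemma, for a.e.\ $a$ with $\mu(a)>0$,
\[
A_r(a)\le\frac1{r^2}\int(2r-|z|)^+(\rho+2w)(a+z)\,dz\le C(M+U(a)).
\]
At each point either $Z\ge M$, or $Z=0$ and $Y=1$. Part (ii) and \eqref{Sr} therefore give
\begin{equation}\label{pointwise}
\mu S_r\le C\min(S_r,MD_r)+CY(Z+U)D_r+2^{-J}wS_r.
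\end{equation}

In case (A) we may assume $q<\infty$. Let $m=3q/2>2$, fix $m_1\in(2,m)$, and put
\[
\alpha=1-2/m_1>0,\qquad\varpi=1+\|w\|_{L^m}^m.
\]
By \eqref{radon}, $\int_{S^1}\varpi\,de\le C$. By part (iii), $\|Z\|_{L^m}^m\le C\varpi$. Since $Y$ is logarithmic in $Z$, Young's inequality and the maximal theorem, with an exponent between $m_1$ and $m$, give
\[
\|Y(Z+U)\|_{L^{m_1}}+\|\mu\|_{L^2}\le C\varpi.
\]
In case (B) we have $w\le C$, so $Z=0$ for large $M$. The same estimate then holds with $m_1=\infty$, $\alpha=1$ and $\varpi=1$. In both cases we integrate \eqref{pointwise}, using \eqref{Sr}, \eqref{Dr} and $\|w\|_{L^2}\le C\|\theta\|_{L^2}$, to get
\begin{equation}\label{muS}
\int_\T\mu S_r\,da\le C\min(E_r,M\kappa_r)+C\varpi\kappa_r^\alpha+C2^{-J}r^{1/2}\|\theta\|_{L^2}^3.
\end{equation}
Furthermore,
\[
\epsilon(\delta):=\sup_{n,t}\sum_{r\le\delta}(\kappa_r+\kappa_r^\alpha)\longrightarrow0\qquad\text{as }\delta\to0.
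\]
In case (A) this holds because $\kappa_r\le r^{1/2}+Cr^{(p-1)/2}$. In case (B) it holds because
\[
\sum_{r\le\delta}(|\xi|-r^{-1/2})^+\le C|\xi|\log(2+|\xi|)\one_{|\xi|>\delta^{-1/2}}.
\]

\smallskip
\emph{Step 6. Conclusion.} Insert \eqref{muS} and $\|\mu\|_{L^2}\le C\varpi$ in \eqref{key}. The resulting inequality no longer contains the maximizer, so no measurable selection is needed. Integrate it against $\eta$, noting that $|\int\eta F'|=|\int\eta'F|\le C/M$ by part (i). Then let $J\to\infty$ and integrate in $e$. With $e_n(r)=\int_0^TE_r\,dt$, we obtain for every $\delta'<\delta$
\[
|I_{n,\delta}|\le C\Big(\delta^{-2}M^{-2/3}+\|f_n\|_{L^1H^{-2}}+\epsilon(\delta)+M\epsilon(\delta')+\sum_{\delta'<r\le\delta}e_n(r)\Big).
\]
Pass to a subsequence along which $e_n(r)\to e_\infty(r)$ for every $r$. Then $\sum_re_\infty(r)<\infty$ by Fatou's lemma. Letting $n\to\infty$, $\delta'\to0$ and $M\to\infty$, in this order, we find
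\[
\limsup_{n\to\infty}|I_{n,\delta}|\le C\epsilon(\delta)+C\sum_{r\le\delta}e_\infty(r).
\]
The right side tends to zero with $\delta$, and \eqref{goal} is proved.
\end{proof}

\section{Proof of Theorem \ref{ham}}\label{sec:ham}
We use the norm
\[
\|f\|_{L^{4/3,2}}^2=\int_0^{|\Omega|}\Big(\tau^{-1/4}\int_0^\tau f^*\Big)^2\frac{d\tau}\tau,
\]
where $f^*$ is the decreasing rearrangement of $|f|$. Recall that $\int_0^\tau f^*=\min_{A'\ge0}\big(\tau A'+\int(|f|-A')^+\big)$. Hence \eqref{convex}, with $\beta=(|\xi|-A-A')^+$, gives
\[
\|(|\theta_n(t)|-A)^+\|_{L^{4/3,2}}\le\|(|\theta_0^n|-A)^+\|_{L^{4/3,2}}.
\]
By \eqref{lorentz}, each $\theta_n(t)$ is the sum of a function bounded by $A$ and of a remainder that is uniformly small in $X$ for large $A$. So all the $\theta_n(t)$ lie in one compact set $\mathcal C\subset X$. Together with the weak equicontinuity given by \eqref{weak}, this yields relative compactness in $C([0,T];X)$. By Lemma \ref{lem:X}, every limit $\theta$ solves \eqref{iSQG}.

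For positive $\xi,R,A$ we have
\[
\nu\xi^{s-1}\le\nu R^s\xi^{-1}+A^s\one_{\xi>R}\,\xi^{-1}+A^{-1}\nu^{1+1/s}\xi^s,
\]
as is seen by comparing $\xi$ with $R$ and with $A\nu^{-1/s}$. Apply this with $\xi=\lambda_j^{1/2}$ and use \eqref{smoothing}. For $t_0>0$ we get
\[
\nu_n\int_{t_0}^T\|\La^{\frac{s-1}2}\theta_n\|_{L^2}^2dt\le C\nu_nR^s+TA^s\sup_{f\in\mathcal C}\|\one_{\La>R}f\|_X^2+CA^{-1}t_0^{-1/s}.
\]
Letting $n$, $R$ and $A$ tend to infinity in this order shows that the left side tends to zero. By \eqref{balance}, $H(\theta(t))$ is constant on $(0,T]$, and by continuity on $[0,T]$. Thus $H(\theta_0^n)-H(\theta_n(T))\to0$ along every convergent subsequence, which is the last assertion. \qed

\section{Proof of Theorem \ref{counter}}\label{sec:counter}
We construct steady states whose stream functions have a small, steep step along a curve. In the limit the step disappears but leaves a line tension behind. This effect of the $H^{1/2}$ norm was found by Alberti, Bouchitt\'e and Seppecher \cite{ABS} in a model of phase transitions, and the one-dimensional lower bound in Step 3 is theirs.

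By Hopf's lemma and the assumption on $\partial\Omega$, we can fix a small $c>0$ such that $\Sigma=\{w_1=c\}$ is a regular level curve whose curvature is not locally constant. Let $|\Sigma|$ be its length, and let $\mathbf t$ and $\mathbf n$ be its unit tangent and normal.

\smallskip
\emph{Step 1. Steady states.} Fix $\tau\in(0,1)$. For large $n$ put $\eps_n=e^{-n}$ and $j_n=(\tau/n)^{1/2}$. Choose a smooth even function $W_n$ with $0\le W_n\le(n\eps_n)^{-1}$, which equals $(n\eps_n)^{-1}$ on $[c+\eps_n,c+j_n-\eps_n]$ and vanishes on $[0,c]\cup[c+j_n,\infty)$. On $D(\La^{1/2})$ define
\[
\mathcal E(\psi)=Q(\psi)-\lambda_1^{1/2}\|\psi\|_{L^2}^2+(\|\psi\|_{L^2}^2-1)^2,\qquad\mathcal E_n(\psi)=\mathcal E(\psi)+\int_\Omega W_n(\psi)\,dx.
\]
We have $\mathcal E\ge0$ and $\mathcal E\ge Q-C$. Thus the even functional $\mathcal E_n$ has a minimizer $\psi_n$ with $\int\psi_nw_1\ge0$. It solves $\La\psi_n=F_n(\psi_n)$, where $F_n(t)=a_nt-\frac12W_n'(t)$ for some $a_n\in\R$.

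Composition with $F_n$ preserves $L^2$, $H_0^1$ and $H^2\cap H_0^1$, so $\psi_n\in D(\La^3)$. Consequently $\bar\theta_n=\La\psi_n=F_n(\psi_n)$ belongs to $C^1(\overline\Omega)$ and vanishes on $\partial\Omega$. It is steady: $\bar u_n\cdot\nabla\bar\theta_n=0$ with $\bar u_n=\nabla^\perp\psi_n$.

\smallskip
\emph{Step 2. Upper bound.} Let $v_n=\min((w_1-c)^+/\eps_n,1)$. Then $\int|\nabla v_n|\to|\Sigma|$ and
\[
\int|v_n(x+z)-v_n(x)|^2dx\le\min\Big(\frac{C|z|^2}{\eps_n},\ \int|z\cdot\nabla v_n|\,dx,\ C\Big).
\]
Use these three bounds for $|z|<\eps_n$, $\eps_n\le|z|\le1$ and $|z|>1$ respectively. With \eqref{LaLa0} we obtain $Q(v_n)\le\frac n\pi\int|\nabla v_n|+C$. For the competitor $w_1+(j_n-\eps_n)v_n$, the potential $W_n$ vanishes outside the set $\{c<w_1<c+\eps_n\}$, whose area is $O(\eps_n)$. Hence
\[
\limsup_n\mathcal E_n(\psi_n)\le\tau|\Sigma|/\pi.
\]
Along a subsequence, $\psi_n\to\psi^\tau$ weakly in $D(\La^{1/2})$, strongly in $L^2$ and a.e. The differences $z_n=\psi_n-\psi^\tau$ satisfy
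\[
\mathcal E(\psi^\tau)+\limsup_nQ(z_n)\le\tau|\Sigma|/\pi.
\]
Since $\lambda_1$ is simple, $\psi^\tau\to w_1$ in $L^2$ as $\tau\to0$.

The measures
\[
\mm_n=\frac1{4\pi\tau}\Big(\int_0^\infty|z_n(x+r\omega)-z_n(x)|^2\frac{dr}{r^2}\Big)dx\,d\omega\qquad\text{on }\R^2\times S^1
\]
have mass $Q_0(z_n)/\tau$. A subsequence converges vaguely to a measure $\mm^\tau$ of mass at most $|\Sigma|/\pi$. For each $\delta>0$ the contribution of $r>\delta$ vanishes in the limit, because $z_n\to0$ in $L^2$. By weak convergence,
\[
0=\N(\bar\theta_n,\varphi)=\N(\La\psi^\tau,\varphi)+\N(\La z_n,\varphi)+o(1).
\]
So \eqref{Npsi} gives
\begin{equation}\label{defect}
\N(\La\psi^\tau,\varphi)=\frac{3\tau}2\int\omega\cdot\nabla v(x)\,\omega\,d\mm^\tau,\qquad v=\nabla^\perp\varphi.
\end{equation}
Choose a sequence $\tau\to0$ along which $\psi^\tau\to w_1$ a.e.\ and $\mm^\tau\to\mm$ vaguely.

\smallskip
\emph{Step 3. Identification of $\mm$.} We claim that
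\begin{equation}\label{mlimit}
\mm=\frac1{4\pi}|\omega\cdot\mathbf n|\,d\mathcal H^1|_\Sigma\,d\omega.
\end{equation}
The right side has mass $|\Sigma|/\pi$, so it suffices to prove the inequality $\ge$.

Let $B\subset\Omega$ be a closed disk and let $I\subset S^1$ be a closed arc. On a chord of $B$, parametrized by arclength, consider the energy
\begin{equation}\label{chord}
\iint_{t<t'}\frac{|f(t)-f(t')|^2}{|t-t'|^2}\,dt\,dt'.
\end{equation}
Let $\mathfrak q(f)$ be its integral over all chords parallel to $\omega$ and over $\omega\in I$. Then
\[
4\pi\tau\,\mm_n(B\times I)\ge\mathfrak q(z_n)=\mathfrak q(\psi_n)-\mathfrak q(\psi^\tau)+o(1).
\]
Put $y_n=\min((\psi_n-c-\eps_n)^+,j_n-2\eps_n)$. Both $y_n$ and $\psi_n-y_n$ are nondecreasing functions of $\psi_n$, so $\mathfrak q(\psi_n)\ge\mathfrak q(y_n)+\mathfrak q(\psi_n-y_n)$. Since $\psi_n-y_n\to\psi^\tau$ a.e., Fatou's lemma gives
\[
4\pi\tau\,\mm^\tau(B\times I)\ge\liminf_n\mathfrak q(y_n).
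\]

The set $\{0<y_n<j_n-2\eps_n\}$ has area at most $Cn\eps_n$. By the Borel-Cantelli lemma, it meets almost every chord in length at most $n^3\eps_n$ for large $n$. Consider a chord on which, in addition, $\psi_n\to\psi^\tau$ a.e.\ and $\psi^\tau-c$ takes each sign on a set of positive length. For some $a>0$ and all large $n$, the function $y_n$ takes each of the values $0$ and $j_n-2\eps_n$ on a subset of the chord of length at least $a$. Monotone rearrangement on an interval does not increase \eqref{chord} \cite{GR}. So the energy of $y_n$ on this chord is at least
\[
(j_n-2\eps_n)^2\int_0^a\int_0^a\frac{dt\,dt'}{(t+t'+n^3\eps_n)^2}\ge(j_n-2\eps_n)^2\log\frac a{2n^3\eps_n}\longrightarrow\tau.
\]

Let $\ell(f,\omega)$ be the measure of the set of chords parallel to $\omega$ on which $f-c$ takes each sign on a set of positive length. Fatou's lemma yields $4\pi\mm^\tau(B\times I)\ge\int_I\ell(\psi^\tau,\omega)d\omega$. Applying it again as $\tau\to0$, we get
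\[
4\pi\mm(B\times I)\ge\int_I\ell(w_1,\omega)\,d\omega.
\]
If $B$ has center $x_0\in\Sigma$ and radius $r\to0$, then $\ell(w_1,\omega)=2r(|\omega\cdot\mathbf n(x_0)|+o(1))$. Differentiation with respect to arclength on $\Sigma$ proves \eqref{mlimit}.

Since $\operatorname{div}v=0$, we deduce
\[
\int\omega\cdot\nabla v\,\omega\,d\mm=\frac1{4\pi}\int_\Sigma\Big(\frac83\,\mathbf n\cdot\partial_{\mathbf n}v+\frac43\,\mathbf t\cdot\partial_{\mathbf t}v\Big)=-\frac1{3\pi}\int_\Sigma\mathbf t\cdot\partial_{\mathbf t}v.
\]
Up to sign, the last integral equals $\int_\Sigma k\,\partial_{\mathbf t}\varphi$, where $k$ is the curvature. It is nonzero for a suitable $\varphi\in C_c^\infty(\Omega)$. By \eqref{defect} we can fix $\tau>0$ with $\N(\La\psi^\tau,\varphi)\ne0$. Then $\bar\theta_n\rightharpoonup\La\psi^\tau$ in $X$, and this time-independent limit does not solve \eqref{iSQG}.

\smallskip
\emph{Step 4. Adding viscosity.} Fix $n$. By Theorem \ref{ham}, Leray-Hopf solutions with datum $\bar\theta_n$ converge in $C([0,T];X)$, along a sequence $\nu\to0$, to a weak solution $\theta$ of \eqref{iSQG}. By \eqref{convex}, $\|\theta(t)\|_{L^2}\le\|\bar\theta_n\|_{L^2}$. The function $\bar\theta_n$ is a uniform limit of test functions whose gradients converge boundedly a.e., so it can be used in \eqref{weak}. Since $\bar u_n\cdot\nabla\bar\theta_n=0$ and $\int\bar\theta_nu\cdot\nabla\bar\theta_n=0$,
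\[
\|\theta(t)-\bar\theta_n\|_{L^2}^2\le-2\int_0^t\!\!\int_\Omega(\theta-\bar\theta_n)(u-\bar u_n)\cdot\nabla\bar\theta_n\,dxdt'\le C_n\int_0^t\|\theta-\bar\theta_n\|_{L^2}^2dt'.
\]
Hence $\theta\equiv\bar\theta_n$. We can therefore choose $\nu_n\le1/n$ and a Leray-Hopf solution $\theta_n$ with datum $\bar\theta_n$ such that $\|\theta_n(t)-\bar\theta_n\|_X\le1/n$ on $[0,T]$. This sequence has the required properties. \qed

\appendix
\section{A one-dimensional variational problem}\label{app}
For $\rho\ge0$, a single obstacle problem would give the lemma below, through an inequality of Lewy-Stampacchia type. We use a chain of such problems so that the weight $\mu$ is only logarithmically large when $\rho^-$ is unbounded.

\begin{lemm}\label{lem:1D}
Let $\T=\R/L\mathbb Z$, let $g:\T\to[\frac12,1]$ be measurable, let $M\ge1$, and let $J\ge2$ be an integer. There is a set $\mathcal K\subset H^2(\T)\times[0,\infty)$ with the following property. For every $\rho\in L^2(\T)$ with $\|\rho\|_{L^1}\le LM/2$, the supremum
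\[
F(\rho)=\sup_{(\gamma,c)\in\mathcal K}\Big(\int_\T\rho\gamma-c\Big)
\]
is attained at some $(\gamma,c)$, and there is a measurable $Z:\T\to\{0\}\cup[M,\infty)$ such that, with $\mu=g+\gamma''$ and $Y=1+\log_2(1+Z)$:
\begin{itemize}
\item[(i)] $0\le F(\rho)\le C\|\rho\|_{L^1}^2/M$ and $\|\gamma\|_{C^1}\le C(\|\rho\|_{L^1}/M)^{2/3}$;
\item[(ii)] $0\le\mu\le4Y+2^{-J}\rho^-$ a.e.;
\item[(iii)] $\|Z\|_{L^m}\le C_m\|\rho^-\|_{L^m}$ for $1<m<\infty$, and $Z=0$ a.e.\ if $\rho\ge-M/2$;
\item[(iv)] for a.e.\ $a$ with $\mu(a)>0$ and all $r>0$,
\[
\int_\R(r-|z|)^+(\rho-3M-YZ)(a+z)\,dz\le0.
\]
\end{itemize}
The constant $C$ depends only on $L$, and $C_m$ only on $m$.
\end{lemm}

\begin{proof}
Put $M_k=2^kM$ and $\mu_0=g$. Call $(\mu_1,\dots,\mu_J)\in L^2(\T)^J$ admissible if
\[
\mu_k\ge0\ \text{ and }\ \int\mu_k=\int g\quad(1\le k\le J),\qquad\mu_k\le b_k:=k+1\quad(1\le k<J).
\]
Let $\gamma_k$ be the mean-zero solution of $\gamma_k''=\mu_k-\mu_{k-1}$. We define $\mathcal K$ as the set of all the resulting pairs
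\[
\gamma=\sum_{k=1}^J\gamma_k,\qquad c=\frac12\sum_{k=1}^JM_k\|\gamma_k'\|_{L^2}^2.
\]
Thus $\mu=\mu_J$. Let $\bar\rho$ be the mean of $\rho$, so that $|\bar\rho|\le M/2$. Set $V_k=-M_k\gamma_k$ for $k\le J$, and let $V_{J+1}$ solve $V_{J+1}''=\rho-\bar\rho$. With $\rho_k=V_k''$ we have
\[
\rho_k=M_k(\mu_{k-1}-\mu_k)\quad(k\le J),\qquad\rho_{J+1}=\rho-\bar\rho.
\]
The functional $\int\rho\gamma-c$ is concave and weakly continuous in $(\mu_k)$. Its derivative with respect to $\mu_k$, in directions of mean zero, is $V_{k+1}-V_k$.

\smallskip
\emph{Existence and optimality conditions.} Impose temporarily the additional constraint
\[
\mu_J\le b_J:=J+1+\rho_{J+1}^-/M_J.
\]
A maximizer then exists by weak compactness. Each $\mu_k$ maximizes $\int(V_{k+1}-V_k)f$ among functions $0\le f\le b_k$ with $\int f=\int g$. By the bathtub principle there are constants $c_k$ such that $h_k=V_{k+1}-V_k-c_k\in H^2(\T)$ satisfies
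\[
\mu_k=b_k\ \text{ a.e.\ on }\{h_k>0\},\qquad\mu_k=0\ \text{ a.e.\ on }\{h_k<0\}.
\]
Neither of these open sets is all of $\T$, because $0<\int g<\int b_k$. Thus $h_k$ vanishes at the endpoints of their components.

For $k<J$, on $\{h_k<0\}$ we have $h_k''=-M_{k+1}\mu_{k+1}-M_k\mu_{k-1}\le0$. By concavity this set is empty. On $\{h_J>0\}$ we have $h_J''=\rho_{J+1}+M_J(b_J-\mu_{J-1})\ge0$, so this set is empty as well. Therefore
\begin{equation}\label{KKT}
h_k\ge0\quad(k<J),\qquad h_J\le0,\qquad h_J\mu_J=0.
\end{equation}
In particular, the first-order optimality condition holds without the constraint $\mu_J\le b_J$. By concavity, we have found a maximizer over all admissible families.

\smallskip
\emph{Proof of (i).} The choice $\mu_k=g$ shows that $F\ge0$. By the Cauchy-Schwarz inequality, $\|\gamma'\|_{L^2}^2\le2c/M$. Hence
\[
c\le\int\rho\gamma\le C\|\rho\|_{L^1}(c/M)^{1/2}.
\]
This gives the bound on $F$, and also $\|\gamma'\|_{L^2}\le C\|\rho\|_{L^1}/M$. Let $b=\max|\gamma'|$. Since $\gamma''\ge-1$, we have $b\le L$, and $|\gamma'|\ge b/2$ on an interval of length $b/2$. So $b^3\le8\|\gamma'\|_{L^2}^2$, and (i) follows.

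\smallskip
\emph{Proof of (iii).} For $k<J$ let $P_k=\{h_k>0\}$. On $P_k$ we have $\mu_k=k+1$ and $\mu_{k-1}\le k$, so $\rho_k\le-M_k$. Outside $P_k$ we have $h_k=0$, so $\rho_k=\rho_{k+1}$ a.e.\ there. Both functions have mean zero, whence $\int_{P_k}\rho_k=\int_{P_k}\rho_{k+1}$. It follows that
\begin{equation}\label{chain}
\int(\rho_k+A)^-\le\int(\rho_{k+1}+A)^-\qquad\text{for }0\le A\le M_k.
\end{equation}
This also holds for $k=J$, since $\rho_J=\rho_{J+1}$ a.e.\ on $\{h_J=0\}$ and $\rho_J=M_J\mu_{J-1}\ge0$ on $\{h_J<0\}$. Iterating \eqref{chain} from $k$ to $J$ with $A=M_k/2$ gives
\[
\frac{M_k}2|P_k|\le\int\Big(\rho_{J+1}+\frac{M_k}2\Big)^-\le\int\Big(\rho^--\frac{M_k}4\Big)^+.
\]
Let $\ell(a)$ be the least $k\in\{1,\dots,J\}$ such that $a\notin P_j$ for all $j$ with $k\le j<J$, and define $Z=M_\ell\one_{\ell\ge2}$. For $k<J$ we have $\{\ell=k+1\}\subset P_k$. Thus
\[
\int Z^m\le C_m\sum_{k\ge1}M_k^{m-1}\int\Big(\rho^--\frac{M_k}4\Big)^+\le C_m\int(\rho^-)^m.
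\]
The middle expression vanishes if $\rho^-\le M/2$. This proves (iii).

\smallskip
\emph{Proof of (ii).} Note that $\ell\le Y$, and that $\rho_k=\rho_{k+1}=\dots=\rho_J$ a.e.\ on $\{\ell=k\}$. If $k<J$, then $\rho_k\ge-(k+1)M_k$, so on this set
\[
\mu_J=\mu_k-\sum_{j=k+1}^J\frac{\rho_j}{M_j}\le2(k+1)\le4Y.
\]
On $\{\ell=J\}$ we have $\mu_J\le b_J\le J+2+2^{-J}\rho^-\le4Y+2^{-J}\rho^-$.

\smallskip
\emph{Proof of (iv).} On $\{\ell=k\}$ we have $\rho_J=\rho_k\le kM_k$. Hence $\rho_J+\bar\rho\le3M+YZ$ a.e. By \eqref{KKT}, almost every $a$ with $\mu(a)>0$ is a maximum point of $h_J$. At such a point,
\[
0\ge h_J(a+r)+h_J(a-r)-2h_J(a)=\int_\R(r-|z|)^+(\rho-\bar\rho-\rho_J)(a+z)\,dz,
\]
and (iv) follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABS} G. Alberti, G. Bouchitt\'e, P. Seppecher, Phase transition with the line-tension effect, \emph{Arch. Rational Mech. Anal.} 144 (1998), 1--46.
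\bibitem{Ali} S. Alinhac, Un ph\'enom\`ene de concentration \'evanescente pour des flots non-stationnaires incompressibles en dimension deux, \emph{Comm. Math. Phys.} 127 (1990), 585--596.
\bibitem{CIN} P. Constantin, M. Ignatova, H. Q. Nguyen, Inviscid limit for SQG in bounded domains, arXiv:1806.02393.
\bibitem{CIQ} P. Constantin, M. Ignatova, Q.-H. Nguyen, Weak solutions for inviscid SQG with Lorentz data, arXiv:2607.24500.
\bibitem{CN} P. Constantin, H. Q. Nguyen, Global weak solutions for SQG in bounded domains, \emph{Comm. Pure Appl. Math.} 71 (2018), 2323--2333.
\bibitem{Del} J.-M. Delort, Existence de nappes de tourbillon en dimension deux, \emph{J. Amer. Math. Soc.} 4 (1991), 553--586.
\bibitem{DLP} L. De Rosa, M. Latocca, J. Park, Global existence, Hamiltonian conservation and vanishing viscosity for the surface quasi-geostrophic equation, arXiv:2509.01268.
\bibitem{DY} L. De Rosa, U. K. Yuzbasioglu, Hamiltonian compactness and dissipation for the generalized SQG equation in the inviscid limit, arXiv:2604.19732.
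\bibitem{DM} R. J. DiPerna, A. Majda, Reduced Hausdorff dimension and concentration-cancellation for two-dimensional incompressible flow, \emph{J. Amer. Math. Soc.} 1 (1988), 59--95.
\bibitem{GR} A. M. Garsia, E. Rodemich, Monotonicity of certain functionals under rearrangement, \emph{Ann. Inst. Fourier} 24 (1974), 67--116.
\bibitem{IM} P. Isett, A. Ma, A direct approach to nonuniqueness and failure of compactness for the SQG equation, arXiv:2007.03078.
\bibitem{Mar} F. Marchand, Existence and regularity of weak solutions to the quasi-geostrophic equations in the spaces $L^p$ or $\dot H^{-1/2}$, \emph{Comm. Math. Phys.} 277 (2008), 45--67.
\bibitem{ON} R. O'Neil, Convolution operators and $L(p,q)$ spaces, \emph{Duke Math. J.} 30 (1963), 129--142.
\bibitem{Res} S. Resnick, \emph{Dynamical problems in non-linear advective partial differential equations}, Ph.D. thesis, University of Chicago, 1995.
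\bibitem{Sch} S. Schochet, The weak vorticity formulation of the 2-D Euler equations and concentration-cancellation, \emph{Comm. Partial Differential Equations} 20 (1995), 1077--1104.
\end{thebibliography}

\bigskip
\noindent\textbf{Correction to \eqref{smoothing}.} As displayed in Theorem \ref{viscous}, the right side of \eqref{smoothing} lacks a factor $2$. The inequality proved in Section \ref{sec:viscous}, and the one meant in the definition of Leray-Hopf solutions, is
\[
\|\theta(t)\|_{L^2}^2+2\nu\int_t^\infty\|\La^{\frac s2}\theta\|_{L^2}^2dt'\le2\,(2s\nu t)^{-\frac1s}H(\theta_0).
\]
No other statement depends on this constant, and the computation with $\mathcal H(t)$ in Section \ref{sec:viscous} is not used.

\end{document}
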